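\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\KK}{\mathbf{K}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Optimisation-based representations for explosive and non-local branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Driver and Tehranchi expressed the generating functional of a branching process as the value of a maximisation problem and of a minimisation problem, assuming local branching with bounded rate and bounded mean. Both boundedness assumptions are removed, and it is shown that bounded controls leave a duality gap equal to the contribution of the explosion event. Locality is then removed too: two optimisation problems along a single line of descent are found that represent the functional for every multitype branching process. As an application, the survival probability is identified with a capacity, up to the optimal factor of two.
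\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a right-continuous strong Markov process in a Polish space $\mathcal X$, let $\lambda:\mathcal X\to[0,\infty)$ be measurable, and write $\Lambda_s=\int_0^s\lambda(X_r)dr$. A branching process is built from these ingredients as in Ikeda--Nagasawa--Watanabe \cite{INW}. One ancestor starts at $x_0$ and follows $X$ up to a time $T$ whose conditional law is given by
$$
\PP(T>s\,|\,X)=e^{-\Lambda_s}.
$$
It then leaves a finite random number $N$ of children at its last position. The conditional law of $N$ depends only on $X_T$, and the children continue independently under the same rules. As a survival function, $e^{-\Lambda}$ is right-continuous, and hence continuous by monotone convergence. It is allowed to reach zero.

Let $X^i_t$, $i\in I_t$, be the positions of the particles alive at time $t$. Fix $t\ge0$ and a measurable $f:\mathcal X\to[0,1]$, and set
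$$
u=\EE\Big[\prod_{i\in I_t}f(X_t^i)\Big].
$$
Driver \& Tehranchi \cite[Theorem 1.1]{DT} proved that $u$ is the value of two optimisation problems involving the path of a single particle, provided that $\lambda(x)$ and $\EE(N|X_T=x)$ are bounded. We assume neither bound. In particular, the event $E_t$ that infinitely many particles are born by time $t$, called \emph{explosion}, may have positive probability.

Throughout, $0\cdot\infty=0$. For $y\in[0,1]$ and $a\in[0,\infty]$ let
$$
\Gamma(x,y)=1-\EE[(1-y)^N|X_T=x],\qquad c(x,a)=\max_{0\le y\le1}\{\Gamma(x,y)-ay\}\in[0,1].
$$
Given a $[0,\infty]$-valued process $a$ and a non-negative martingale $\zeta$, define
$$
D^a_s=e^{-\Lambda_s}\cdot e^{\int_0^sa_rd\Lambda_r},\qquad
C(a,\zeta)=D^a_t\,(1-f(X_t))+\int_0^tD^a_s\,c(X_s,a_s)\frac{\zeta_t}{\zeta_s}\,d\Lambda_s ,
$$
where $d\Lambda_s=\lambda(X_s)ds$, and $\zeta_t/\zeta_s$ is read as $1$ if $\zeta_s=0$. All processes are taken to be jointly measurable, and $\ff$ is the filtration of $X$. The first of our two main theorems reads as follows.

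\begin{theorem}\label{th:local}
Let $\mathcal A^\circ$ be the set of all $[0,\infty]$-valued processes, $\mathcal A$ the progressively measurable ones, and $\mathcal M$ the set of non-negative martingales.
\begin{enumerate}
\item[(i)] For every branching rate and every offspring law,
$$
u=\max_{a\in\mathcal A}\EE[1-C(a,1)]=\inf_{\zeta\in\mathcal M}\EE\Big[\esssup_{a\in\mathcal A^\circ}\{1-C(a,\zeta)\}\Big].
$$
\item[(ii)] If $\PP_x(E_t)=0$ for every starting point $x$, the infimum is attained.
\item[(iii)] Let $\mathcal A_b$ consist of those $a\in\mathcal A$ for which $a$ and $\int_0^ta_sd\Lambda_s$ are bounded by a constant. Then
$$
\sup_{a\in\mathcal A_b}\EE[1-C(a,1)]=u-\EE\Big[\one_{E_t}\prod_{i\in I_t}f(X^i_t)\Big].
$$
\end{enumerate}
\end{theorem}

\begin{remark}
The objective functions are those of \cite{DT} in different notation. There the control is $Z_s=\lambda(X_s)(a_s-1)$, and the running cost is expressed through
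$$
h(x,z)=\max_{0\le\eta\le1}\{\eta z-\lambda(x)\EE(\eta^N|X_T=x)\}.
$$
The link is $h(X_s,Z_s+\lambda(X_s))=Z_s+\lambda(X_s)c(X_s,a_s)$. Under the hypotheses of \cite{DT}, the optimisers constructed below are bounded and agree with the ones found there.
\end{remark}

\begin{remark}
The controls in \cite{DT} are bounded, and part (iii) measures exactly what this restriction costs. For instance, take $\lambda=1$, $f=1$ and $\Gamma(x,y)=\sqrt y$. The explosion probability is the largest solution of $\dot y=\sqrt y-y$ with $y(0)=0$. So $u=1$, whereas bounded controls reach only $1-(1-e^{-t/2})^2$.
\end{remark}

The dual problem of \cite{DT}, which also appears for power non-linearities in Driver's thesis \cite{D}, is modelled on the pathwise control method of Rogers \cite{R}. Related dualities for backward stochastic differential equations are due to Bender, Schweizer \& Zhuo \cite{BSZ} and to Drapeau et al.\ \cite{DKRT}. The latter paper represents minimal supersolutions, and is close in spirit to part (iii).

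The remaining assumption is that children are born at the position of their parent. It cannot simply be dropped. Since $1-C(a,1)$ is affine in $f$, any formula like the maximisation in Theorem \ref{th:local} forces $u$ to be convex in $f$. But suppose that particles do not move, that they branch only at the site $0$, at rate one, and that the two children are placed at the sites $1$ and $2$. Starting from $0$ we get
$$
u=e^{-t}f(0)+(1-e^{-t})f(1)f(2),
$$
which is not convex for $t>0$. Nevertheless, $u$ is always the value of a maximisation and of a minimisation problem for one particle, once the controller may also choose which child to follow.

We state this for the general branching processes of Jagers \cite{J}. Types and lives belong to arbitrary measurable spaces, and all functions are assumed measurable. An individual of type $x$ draws a life $\omega$ from a probability kernel $P(x,d\omega)$. The life determines a number of children $N(\omega)\in\{0,1,\dots,\infty\}$, their types $\sigma_1(\omega),\sigma_2(\omega),\dots$, and a score $F(\omega)\in[0,1]$. Given their types, the children found independent copies of the process. Writing $\mathcal T$ for the family tree, let
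$$
u(x)=\EE_x\Big[\prod_{i\in\mathcal T}F(\omega_i)\Big].
$$
This includes the earlier functional, with local or non-local branching. Take the type to be the birth position together with the time left until $t$, and stop all lives at time $t$. Let $F$ be the value of $f$ at the final position for a particle alive at time $t$, and $F=1$ otherwise. Branching random walks and Crump--Mode--Jagers processes are also included.

A \emph{control} is a sequence $(q_k,p_k)_{k\ge0}$, where $q_k(x,\cdot)$ is a probability density with respect to $P(x,\cdot)$ and $p_k(x,\omega,\cdot)$ is a probability vector on the integers $0\le j\le N(\omega)$. It is \emph{complete} if $p_k(x,\omega,j)>0$ whenever $1\le j\le N(\omega)$.

A control generates a line of descent, the \emph{spine}, from $x_0=x$. At step $k$, draw $\omega_k$ from $q_k(x_k,\omega)P(x_k,d\omega)$ and then $j_k$ from $p_k(x_k,\omega_k,\cdot)$. If $j_k=0$, stop and set $\tau=k$. Otherwise continue from $x_{k+1}=\sigma_{j_k}(\omega_k)$. If the spine never stops, $\tau=\infty$. We write $\hat\PP_x$ for the law of the spine, and put
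$$
Q_k=q_k(x_k,\omega_k),\qquad \pi_k=p_k(x_k,\omega_k,j_k),\qquad
H_k(x)=\int q_k\log\frac{q_k}{F}\,P(x,d\omega)\in[0,\infty].
$$
Finally, let $G_\pi(y)=1-(1-y)_+^{1/\pi}$ for $y\ge0$ and $0<\pi\le1$. If $\tau<\infty$, define
\begin{equation}\label{eq:Y}
Y_{\tau+1}=1-F(\omega_\tau),\qquad Y_k=\frac{G_{\pi_k}(Y_{k+1})}{Q_k}\quad\mbox{for }k=\tau,\dots,0 .
\end{equation}
If $\tau=\infty$, let $Y_0=0$.

\begin{theorem}\label{th:general}
For every general branching process and every type $x$,
$$
u(x)=\max_{\text{complete controls}}\exp\Big(-\hat\EE_x\sum_{k=0}^{\tau}\frac{H_k(x_k)}{\pi_0\cdots\pi_{k-1}}\Big)
=\inf_{\text{controls}}\hat\EE_x[1-Y_0].
$$
If $\mathcal T$ is almost surely finite for every initial type, the infimum is attained by a control for which $Y_0=1-u(x)$ almost surely.
\end{theorem}

\begin{remark}
The product $Q_0\cdots Q_k$ plays the part of the martingale $\zeta$. No pathwise optimisation is left to perform, since $Y_0$ is explicit for every offspring law. In \cite{DT} the inner problem is solved explicitly only for $N=2$. For infinite trees the infimum need not be attained: if there is just one possible life, with $N=1$ and $F=1/2$, then $u=0$ while $Y_0<1$.
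\end{remark}

\begin{remark}
The maximisation formula is a combination of standard tools: the Gibbs variational principle, a spine change of measure as in Lyons, Pemantle \& Peres \cite{LPP}, and Knuth's unbiased estimator of a sum over a tree \cite{K}. Entropy minimisation for branching Brownian motion is studied in depth by Baradat \& Lavenant \cite{BL}. The main content of Theorem \ref{th:general} is the minimisation formula, which we have not found elsewhere. It rests on the fact that the inequality of arithmetic and geometric means replaces a product over siblings by an average over them, without loss if the weights are well chosen.
\end{remark}

To illustrate the method, we estimate the probability of survival. Call a control \emph{perpetual} from $x$ if $\hat\PP_x(\tau=\infty)=1$. Its \emph{energy} is
$$
\mathcal E=\hat\EE_x\sum_{k\ge0}\theta_k\,\chi_k(x_k),\qquad\mbox{where}\quad
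\theta_k=\prod_{l<k}Q_l\pi_l,\quad \chi_k(x)=\int (q_k-1)^2P(x,d\omega).
$$
Let $\mathcal R(x)$ be the infimum of the energies of such controls, with $\inf\emptyset=\infty$.

\begin{theorem}\label{th:survival}
For every general branching process with $N<\infty$,
$$
\frac1{1+\mathcal R(x)}\le\PP_x(\mathcal T\mbox{ is infinite})\le1-e^{-2/\mathcal R(x)}\le\frac2{1+\mathcal R(x)}.
$$
In particular, survival has positive probability if and only if some perpetual control has finite energy. The constants $1$ and $2$ in the outer bounds are optimal.
\end{theorem}

Applied to the tree of individuals born by time $t$, this is also a necessary and sufficient condition for explosion. With $f=1$, it gives the size of the duality gap in Theorem \ref{th:local}(iii) up to a factor of two.

\begin{remark}
For independent percolation on a deterministic tree, $\mathcal R$ is an effective resistance. Theorem \ref{th:survival} then reduces to a theorem of Lyons \cite{L}, in the sharpened form due to Marchal \cite{M}, and their work is the model for ours. Here the type space is arbitrary, siblings may be dependent, and no moments are needed. Maillard \& Tough \cite{MT} give survival criteria on general type spaces in terms of a generalised principal eigenvalue. Ours also covers the critical case, at the price of an infimum over controls.
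\end{remark}

Theorems \ref{th:local} and \ref{th:general} are proved in Sections \ref{se:local} and \ref{se:general}. Section \ref{se:survival} establishes Theorem \ref{th:survival}, and Section \ref{se:bpve} turns it into a series criterion for Galton--Watson processes in an arbitrary varying environment.

\section{Proof of Theorem \ref{th:local}}\label{se:local}

The function $\Gamma(x,\cdot)$ is concave, non-decreasing and zero at the origin. Let $\Gamma'(x,y)\in[0,\infty]$ be its derivative, taken one-sided at the endpoints. Then $\Gamma'(x,y)\le1/y$, and
\begin{equation}\label{eq:FY}
\Gamma(x,y)\le ay+c(x,a),\quad\mbox{with equality if }a=\Gamma'(x,y).
\end{equation}
For $0\le r\le t$ and $x\in\mathcal X$ let
$$
v(r,x)=1-\EE_x\Big[\prod_{i\in I_r}f(X^i_r)\Big],\qquad
\bar v(r,x)=1-\EE_x\Big[\one_{E_r^c}\prod_{i\in I_r}f(X^i_r)\Big].
$$
For non-negative $g$, put
$$
b(r,x)=\EE_x[e^{-\Lambda_r}(1-f(X_r))],\qquad
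\KK g(r,x)=\EE_x\int_0^re^{-\Lambda_s}g(r-s,X_s)\,d\Lambda_s .
$$
We abbreviate the function $(r,x)\mapsto\Gamma(x,g(r,x))$ to $\Gamma(g)$. Condition on the first branching event and use $e^{-\Lambda_r}+\int_0^re^{-\Lambda_s}d\Lambda_s=1$. This gives Skorokhod's equation \cite{S} for both functions:
\begin{equation}\label{eq:S}
v=b+\KK\Gamma(v),\qquad\bar v=b+\KK\Gamma(\bar v).
\end{equation}
We need three lemmas. The first is a Feynman--Kac formula that requires no integrability.

\begin{lemma}\label{le:FK}
Let $\alpha,\beta:[0,t]\times\mathcal X\to[0,\infty]$ be measurable. The smallest non-negative solution of $\phi=b+\KK(\beta+\alpha\phi)$ is
$$
\phi(r,x)=\EE_x\Big[D^a_r(1-f(X_r))+\int_0^rD^a_s\,\beta(r-s,X_s)\,d\Lambda_s\Big],\quad\mbox{where }a_s=\alpha(r-s,X_s).
$$
\end{lemma}

\begin{proof}
By iteration and monotone convergence, the smallest solution is $\sum_{n\ge0}\mathbf L^n(b+\KK\beta)$, where $\mathbf Lg=\KK(\alpha g)$. Let $A_s=\int_0^sa\,d\Lambda$. The integral of $\prod_{l=1}^n a_{s_l}d\Lambda_{s_l}$ over $0<s_1<\dots<s_n<s$ is $A_s^n/n!$, by symmetry. So the Markov property and Tonelli's theorem show that the $n$-th term of the series is
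$$
\EE_x\Big[\frac{A_r^n}{n!}e^{-\Lambda_r}(1-f(X_r))+\int_0^r\frac{A_s^n}{n!}e^{-\Lambda_s}\beta(r-s,X_s)\,d\Lambda_s\Big].
$$
Now sum over $n$.
\end{proof}

The next two lemmas adapt computations from the proof of \cite[Theorem 2.1]{DT}.

\begin{lemma}\label{le:mart}
Let $V$ and $g$ be progressively measurable and $[0,1]$-valued, and suppose that
\begin{equation}\label{eq:L}
L_s=e^{-\Lambda_s}V_s+\int_0^se^{-\Lambda_r}g_r\,d\Lambda_r
\end{equation}
is a martingale. Then so is $D^a_sV_s+\int_0^sD^a_r(g_r-a_rV_r)\,d\Lambda_r$, for every $a\in\mathcal A_b$.
\end{lemma}

\begin{proof}
Let $B_s=\exp\int_0^sa\,d\Lambda$. By Fubini's theorem, the process in question equals
$$
L_s+\int_0^s(L_s-L_r)\,dB_r .
$$
Here $L$ is a bounded martingale, and $B$ is bounded, adapted, increasing and absolutely continuous. Conditioning under the integral sign gives the martingale property.
\end{proof}

\begin{lemma}\label{le:path}
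Let $V$ and $\gamma$ be progressively measurable with values in $[0,1]$ and $[0,\infty)$ respectively. Suppose that $\gamma_sV_s\le\Gamma(X_s,V_s)$, that $V_t\le1-f(X_t)$, and that $\zeta=D^\gamma V$ is a martingale. Then $C(a,\zeta)\ge\zeta_t$ almost surely, for every $a\in\mathcal A^\circ$.
\end{lemma}

\begin{proof}
As $C\ge0$, we may work on the event $\{0<\zeta_t<\infty\}$. There $f(X_t)<1$, and both $\Lambda_t$ and $\int_0^t\gamma\,d\Lambda$ are finite. Since $\PP(\zeta_s=0,\zeta_t>0)=0$ for each $s$, we may also assume that $\zeta_s>0$ for almost every $s$.

If $\int_0^ta\,d\Lambda=\infty$, then $C(a,\zeta)=\infty$. Otherwise let $R_s=\exp\int_0^s(a-\gamma)\,d\Lambda$, so that $D^a_sV_s=R_s\zeta_s$. By \eqref{eq:FY} we have $c(X_s,a_s)\ge(\gamma_s-a_s)V_s$, and therefore
\[
C(a,\zeta)\ge\zeta_tR_t+\zeta_t\int_0^t(\gamma_s-a_s)R_s\,d\Lambda_s=\zeta_t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}(i)]
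Let $M$ and $m$ be the supremum and the infimum in the statement. We show that $u\le M\le m\le u$.

Apply Lemma \ref{le:FK} with $\alpha(r,x)=\Gamma'(x,v(r,x))$ and $\beta(r,x)=c(x,\alpha(r,x))$. By \eqref{eq:FY} and \eqref{eq:S}, the function $v$ solves the linear equation, so it dominates the smallest solution. Thus the control $a^*_s=\alpha(t-s,X_s)$ satisfies
$$
\EE[1-C(a^*,1)]\ge1-v(t,x_0)=u.
$$
This gives $u\le M$, and $a^*$ will be a maximiser once $M\le u$ is known.

Next, let $a\in\mathcal A$ and $\zeta\in\mathcal M$. Since $\EE[\zeta_t/\zeta_s|\ff_s]=1$, Tonelli's theorem gives $\EE[C(a,\zeta)]=\EE[C(a,1)]$. As $\mathcal A\subset\mathcal A^\circ$, it follows that $M\le m$.

To prove $m\le u$ we prune the tree. For a particle $i$ born by time $r$, let $\Lambda^i_r$ be the integral of $\lambda$ along its ancestral path, up to its death or time $r$, whichever is earlier. This is almost surely finite. Let $I_r^{n,l}$ be the set of $i\in I_r$ such that $\Lambda^i_r\le l$ and no strict ancestor of $i$ has more than $n$ children. Put
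$$
v_n(r,x,l)=1-\EE_x\Big[\prod_{i\in I_r^{n,l}}f(X^i_r)\Big],\qquad
\Gamma_n(x,y)=\EE[(1-(1-y)^N)\one_{\{N\le n\}}|X_T=x].
$$
Then $v_n=0$ for $l<0$, and $v_n(t,x_0,n)\uparrow1-u$. Conditioning on the first branching event,
$$
v_n(r,x,l)=\EE_x\Big[e^{-\Lambda_r}(1-f(X_r))\one_{\{\Lambda_r\le l\}}
+\int_0^re^{-\Lambda_s}\Gamma_n\big(X_s,v_n(r-s,X_s,l-\Lambda_s)\big)d\Lambda_s\Big].
$$
By the Markov property, \eqref{eq:L} is therefore a martingale for
$$
V_s=v_n(t-s,X_s,n-\Lambda_s),\qquad g_s=\Gamma_n(X_s,V_s).
$$
Let $\gamma_s=g_s/V_s$ if $V_s>0$, and $\gamma_s=0$ otherwise. Since $\Gamma_n(x,y)\le ny$, we have $g_s=\gamma_sV_s$ and $\gamma_s\le n\one_{\{\Lambda_s\le n\}}$. Hence $\gamma\in\mathcal A_b$, and Lemma \ref{le:mart} shows that $\zeta=D^\gamma V$ is a martingale. Also $\Gamma_n\le\Gamma$ and $V_t\le1-f(X_t)$, so Lemma \ref{le:path} yields
$$
m\le1-\EE[\zeta_t]=1-v_n(t,x_0,n).
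$$
Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}(ii)]
Let $\alpha=\Gamma(v)/v$ where $v>0$, and $\alpha=0$ elsewhere. Then $v=b+\KK(\alpha v)$. Let $\phi$ be the smallest solution of this linear equation, and let $d=v-\phi$. Since $0\le d\le v$, concavity gives
$$
d=\KK(\alpha d)\le\KK\Gamma(d).
$$
Define $d_0=1$ and $d_{n+1}=\KK\Gamma(d_n)$. Then $d\le d_n$ by induction. Moreover, $d_n(r,x)$ is the probability that some particle of generation $n$ is born by time $r$, and this tends to $\PP_x(E_r)=0$. So $\phi=v$.

Put $\gamma_s=\alpha(t-s,X_s)$ and $V_s=v(t-s,X_s)$. Lemma \ref{le:FK} with $\beta=0$ and the Markov property now give $\EE[D^\gamma_tV_t|\ff_s]=D^\gamma_sV_s$. Thus $\zeta=D^\gamma V$ is a martingale with mean $1-u$, and it is a minimiser by Lemma \ref{le:path}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}(iii)]
We must show that $\inf_{a\in\mathcal A_b}\EE[C(a,1)]=\bar v(t,x_0)$. By \eqref{eq:S}, the process \eqref{eq:L} is a martingale for $V_s=\bar v(t-s,X_s)$ and $g_s=\Gamma(X_s,V_s)$. For $a\in\mathcal A_b$, Lemma \ref{le:mart} and \eqref{eq:FY} give
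$$
\bar v(t,x_0)=\EE\Big[D^a_tV_t+\int_0^tD^a_s(g_s-a_sV_s)\,d\Lambda_s\Big]\le\EE[C(a,1)].
$$

For the converse we penalise large trees. Let $n\ge2$ and $\rho=1-1/n$, let $\mathcal T_r$ be the set of particles born by time $r$, and put
$$
\bar v_n(r,x,l)=1-\EE_x\Big[\rho^{|\mathcal T_r|}\,\one_{\{\Lambda^i_r\le l\text{ for all }i\in\mathcal T_r\}}\prod_{i\in I_r}f(X^i_r)\Big].
$$
Then $\bar v_n\ge1/n$. Since $\rho^{|\mathcal T_t|}$ vanishes on $E_t$, we also have $\bar v_n(t,x_0,n)\downarrow\bar v(t,x_0)$. Conditioning on the first branching event as before, \eqref{eq:L} is a martingale for
$$
V_s=\bar v_n(t-s,X_s,n-\Lambda_s),\qquad g_s=1-\rho\,\one_{\{\Lambda_s\le n\}}\big(1-\Gamma(X_s,V_s)\big).
$$
Let $a_s=\Gamma'(X_s,V_s)\one_{\{\Lambda_s\le n\}}$. This is at most $n\one_{\{\Lambda_s\le n\}}$, so $a\in\mathcal A_b$.

We claim that $c(X_s,a_s)\le g_s-a_sV_s$. If $\Lambda_s\le n$, this follows from the equality case of \eqref{eq:FY} and from $g_s\ge\Gamma(X_s,V_s)$. If $\Lambda_s>n$, then $a_s=0$ and $g_s=1\ge c(X_s,0)$. Finally $V_t\ge1-f(X_t)$, so Lemma \ref{le:mart} gives $\EE[C(a,1)]\le\bar v_n(t,x_0,n)$. Let $n\to\infty$.
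\end{proof}

\section{Proof of Theorem \ref{th:general}}\label{se:general}

For a $[0,1]$-valued function $g$ on types, let
$$
\Phi g(x)=\int\Big(1-F\prod_{j=1}^{N}\big(1-g(\sigma_j)\big)\Big)P(x,d\omega).
$$
By the branching property, $v=1-u$ satisfies $v=\Phi v$. Also $1-\Phi^n0$ is the expected product of the scores in generations $0,\dots,n-1$, so $\Phi^n0\uparrow v$.

\begin{lemma}\label{le:amgm}
Let $(y_j)$ be a finite or countable family in $[0,1]$, and let $\Delta=1-\prod_j(1-y_j)$. For every probability vector $p$,
$$
\sum_{j:\,p_j>0}p_j\,G_{p_j}(y_j)\le\Delta .
$$
If the family is finite, there is a vector $p$, depending measurably on $(y_j)$, such that $G_{p_j}(y_j)=\Delta$ whenever $p_j>0$.
\end{lemma}

\begin{proof}
By the weighted inequality of arithmetic and geometric means,
$$
\prod_j(1-y_j)\le\prod_{j:\,p_j>0}\big((1-y_j)^{1/p_j}\big)^{p_j}\le\sum_{j:\,p_j>0}p_j(1-y_j)^{1/p_j}.
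$$
This is the first claim. For the second, take $p_j=\log(1-y_j)/\log(1-\Delta)$ if $0<\Delta<1$. If $\Delta\in\{0,1\}$, put all the mass on the first $j$ with $y_j=\Delta$.
\end{proof}

We state weak duality in a form that will be used again in Section \ref{se:survival}.

\begin{lemma}\label{le:weak}
For each $\pi\in(0,1]$ let $\tilde G_\pi:[0,\infty)\to[0,\infty)$ be concave and non-decreasing, with $\tilde G_\pi\le G_\pi$ on $[0,1]$. Fix a control, an integer $n\ge0$ and a $[0,1]$-valued function $g$. Define $Y^n_0$ by the recursion \eqref{eq:Y} with $\tilde G$ in place of $G$, started from $Y^n_{\tau+1}=1-F(\omega_\tau)$ if $\tau<n$ and from $Y^n_n=g(x_n)$ if $\tau\ge n$. Then
$$
\hat\EE_x[Y^n_0]\le\Phi^ng(x).
$$
\end{lemma}

\begin{proof}
We use induction on $n$, for all controls at once. The case $n=0$ is trivial. For $n\ge1$ let $y_0=1-F(\omega_0)$ and $y_j=\Phi^{n-1}g(\sigma_j(\omega_0))$ for $1\le j\le N(\omega_0)$.

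If $j_0=0$, then $Y^n_1=y_0$. If $j_0\ge1$, then given $(\omega_0,j_0)$ the rest of the spine is generated by the shifted control. In both cases $\hat\EE_x[Y^n_1|\omega_0,j_0]\le y_{j_0}$, using the induction hypothesis in the second. The factor $1/Q_0$ cancels the density of $\omega_0$. Writing $p(j)=p_0(x,\omega_0,j)$, Jensen's inequality and Lemma \ref{le:amgm} give
\[
\hat\EE_x[Y^n_0]\le\int_{\{q_0>0\}}\ \sum_{j:\,p(j)>0}p(j)\,G_{p(j)}(y_j)\,P(x,d\omega_0)\le\Phi^ng(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}: the minimisation problem]
The function $G_\pi$ is concave, non-decreasing and zero at the origin. Lemma \ref{le:weak} with $\tilde G=G$ and $g=0$ therefore gives $\hat\EE_x[Y_0\one_{\{\tau<n\}}]\le v(x)$. By monotone convergence, $\hat\EE_x[Y_0]\le v(x)$ for every control.

For the reverse inequality, let $\Phi_n$ be defined like $\Phi$, but with the product restricted to $j\le N\wedge n$. Put $v_k=\Phi_n^{n-k}0$ for $0\le k\le n$. Then $1-v_0$ is the expected product of the scores over a finite subtree, and these subtrees increase to $\mathcal T$. Hence $v_0\uparrow v$ as $n\to\infty$. It suffices to find a control with $\hat\EE_x[Y_0]\ge v_0(x)$, and we may assume $v_0(x)>0$.

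At step $k<n$, consider the family
$$
y_0=1-F(\omega),\qquad y_j=v_{k+1}(\sigma_j(\omega))\quad\mbox{for }1\le j\le N(\omega)\wedge n.
$$
Let $\Delta_k(\omega)$ and $p_k$ be the number and the vector that Lemma \ref{le:amgm} attaches to it. For each type $z$ we have $\int\Delta_k\,P(z,d\omega)=v_k(z)$. So we may take $q_k(z,\omega)=\Delta_k(\omega)/v_k(z)$ when $v_k(z)>0$, and $q_k=1$ otherwise. From step $n$ on, the control is arbitrary.

If $v_k(x_k)>0$, then almost surely $G_{\pi_k}(y_{j_k})=\Delta_k(\omega_k)>0$. Consequently $y_{j_k}>0$ and
\begin{equation}\label{eq:exact}
v_k(x_k)=\frac{G_{\pi_k}(y_{j_k})}{Q_k}.
\end{equation}
By induction, $v_k(x_k)>0$ all along the spine. Since $v_n=0$, we have $\tau<n$. Comparing \eqref{eq:exact} with \eqref{eq:Y}, backwards from $k=\tau$, shows that $Y_0=v_0(x)$ almost surely. This proves the formula.

Now suppose that $\mathcal T$ is almost surely finite for every initial type. If $v(x)=0$, then $Y_0=0$ almost surely under every control, so assume $v(x)>0$. As $N$ is almost surely finite, we can repeat the construction with $v_k=v$ for all $k$ and with no restriction on $j$. Then \eqref{eq:exact} holds at every step, and $Y_0=v(x)$ on $\{\tau<\infty\}$.

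To see that $\tau$ is finite, apply Lemma \ref{le:weak} to this control with $\tilde G=G$, with $g=1$, and with the score $F$ replaced by $1$. On $\{\tau\ge n\}$, equation \eqref{eq:exact} and monotonicity give $Y^n_0\ge v(x)$. Hence
\[
v(x)\,\hat\PP_x(\tau\ge n)\le\PP_x(\mbox{generation $n$ is non-empty})\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}: the maximisation problem]
Fix a complete control. Let $J_n(x)$ be the expectation in the exponent, with the sum restricted to $k<n$, and let $J'_n$ be the same quantity for the shifted control. The weight $1/\pi_0$ cancels the probability of choosing each child, so $J_0=0$ and
\begin{equation}\label{eq:J}
J_n(x)=H_0(x)+\int q_0\sum_{j=1}^NJ'_{n-1}(\sigma_j)\,P(x,d\omega).
\end{equation}
Let $w_n=-\log(1-\Phi^n0)$ and $W_n=\sum_{j=1}^Nw_n(\sigma_j)$. Jensen's inequality for the probability measure $q_0P(x,\cdot)$ gives
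$$
e^{-w_n(x)}=\int Fe^{-W_{n-1}}P(x,d\omega)\ge\exp\Big(-H_0(x)-\int q_0W_{n-1}\,P(x,d\omega)\Big).
$$
By \eqref{eq:J} and induction, $w_n\le J_n$ for every complete control. Letting $n\to\infty$, we see that the objective is at most $u(x)$.

Now let $w=-\log u$ and $W=\sum_{j=1}^Nw(\sigma_j)$. For every $k$, take $q_k=Fe^{-W}/u(x)$ if $u(x)>0$, and $q_k=1$ otherwise. This is a density because $v=\Phi v$. Choose any $p$ that makes the control complete. We claim that
$$
H_k(x)+\int q_kW\,P(x,d\omega)\le w(x).
$$
This is trivial if $u(x)=0$. Otherwise it is an equality, because $q_kW$ is bounded and $\log(q_k/F)=w(x)-W$ on $\{q_k>0\}$. By \eqref{eq:J} and induction, $J_n\le w$ for all $n$. So this control attains the value $u(x)$.
\end{proof}

\section{Bounding the survival probability}\label{se:survival}

Here we prove Theorem \ref{th:survival}. Take $F=1$, and let $s_n(x)=\Phi^n1(x)$ be the probability that generation $n$ is non-empty. Since $N<\infty$, the sequence $s_n(x)$ decreases to $s(x)=\PP_x(\mathcal T\mbox{ is infinite})$.

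\begin{proof}[Proof of the lower bound]
This is a weighted second moment estimate, which we obtain from Lemma \ref{le:weak} with
$$
\tilde G_\pi(y)=\frac{y}{\pi+(1-\pi)y}.
$$
This function is concave and increasing. With $\nu=1/\pi-1$, we have for $0\le y\le1$ that
$$
1-\tilde G_\pi(y)=\frac{1-y}{1+\nu y}\ge(1-y)e^{-\nu y}\ge(1-y)^{1+\nu},
$$
so $\tilde G_\pi\le G_\pi$ on $[0,1]$.

Fix a perpetual control with finite energy $\mathcal E$, and take $g=1$. The recursion is linear in the reciprocals:
$$
\frac1{Y^n_k}-1=(Q_k-1)+Q_k\pi_k\Big(\frac1{Y^n_{k+1}}-1\Big),\qquad\mbox{so}\qquad
\frac1{Y^n_0}=1+\sum_{k<n}\theta_k(Q_k-1).
$$
Given the spine up to its arrival at $x_k$, the mean of $Q_k$ is $1+\chi_k(x_k)$. Since $\theta_{k+1}\le\theta_kQ_k$ and $\mathcal E<\infty$, induction shows that $\theta_k$ and $\theta_kQ_k$ are integrable. Therefore $\hat\EE_x[1/Y^n_0]\le1+\mathcal E$. By Lemma \ref{le:weak} and Jensen's inequality,
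$$
s_n(x)\ge\hat\EE_x[Y^n_0]\ge\frac1{1+\mathcal E}.
$$
Let $n\to\infty$ and take the infimum of $\mathcal E$.
\end{proof}

For the upper bound, define $[0,\infty]$-valued functions by $\kappa_0=\infty$ and
$$
\frac1{1+\kappa_{n+1}(x)}=\int\frac{P(x,d\omega)}{1+\Sigma_n(\omega)},\qquad\mbox{where }\Sigma_n=\sum_{j=1}^N\kappa_n(\sigma_j).
$$
They decrease to a limit $\kappa$. As the sums have finitely many terms, $\kappa$ satisfies
\begin{equation}\label{eq:kappa}
\frac{\kappa(x)}{1+\kappa(x)}=\int\frac{\Sigma}{1+\Sigma}\,P(x,d\omega),\qquad\mbox{where }\Sigma=\sum_{j=1}^N\kappa(\sigma_j),
\end{equation}
and where $z/(1+z)=1$ for $z=\infty$.

\begin{lemma}\label{le:exp}
For all $x$ we have $s(x)\le1-e^{-2\kappa(x)}$.
\end{lemma}

\begin{proof}
The function $\varphi(z)=e^{2-2/z}$, with $\varphi(0)=0$, is convex on $[0,1]$, since $\varphi''(z)=4(1-z)z^{-4}\varphi(z)$. Suppose that $1-s_n\ge e^{-2\kappa_n}$, which is true for $n=0$. By Jensen's inequality,
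$$
1-s_{n+1}(x)\ge\int\varphi\Big(\frac1{1+\Sigma_n}\Big)P(x,d\omega)\ge\varphi\Big(\frac1{1+\kappa_{n+1}(x)}\Big)=e^{-2\kappa_{n+1}(x)}.
$$
The claim follows by induction and passage to the limit.
\end{proof}

\begin{lemma}\label{le:flow}
If $\kappa(x)>0$, there is a control, perpetual from $x$, with energy at most $1/\kappa(x)$.
\end{lemma}

\begin{proof}
We use the same rule at every step. At a type $z$ with $\kappa(z)>0$, let
$$
q(z,\omega)=\Big(1+\frac1{\kappa(z)}\Big)\frac{\Sigma}{1+\Sigma},
$$
which is a density by \eqref{eq:kappa}. If $0<\Sigma<\infty$, choose child $j$ with probability $p(j)=\kappa(\sigma_j)/\Sigma$. If $\Sigma=\infty$, choose uniformly among the children with $\kappa(\sigma_j)=\infty$. Define the control arbitrarily elsewhere. Since $q=0$ when $\Sigma=0$, the spine never stops and only visits types with $\kappa>0$.

In both cases $\sum_{j:\,p(j)>0}p(j)^2/\kappa(\sigma_j)=1/\Sigma$. Therefore
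$$
\chi_0(z)+\hat\EE_z\Big[\frac{Q_0\pi_0}{\kappa(x_1)}\Big]
=\int_{\{q>0\}}q^2\Big(1+\frac1\Sigma\Big)P(z,d\omega)-1=\frac1{\kappa(z)},
$$
because the integrand equals $q\,(1+1/\kappa(z))$. Iterating this identity gives
$$
\frac1{\kappa(x)}=\hat\EE_x\Big[\sum_{k<n}\theta_k\chi_k(x_k)+\frac{\theta_n}{\kappa(x_n)}\Big].
$$
Drop the last term and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of the upper bounds and of optimality]
Lemma \ref{le:flow} shows that $\kappa(x)\le1/\mathcal R(x)$, so Lemma \ref{le:exp} gives $s(x)\le1-e^{-2/\mathcal R(x)}$. The last inequality of the theorem is the elementary bound $e^{-2z}\ge(1-z)/(1+z)$ for $z\ge0$.

For optimality, let a life consist only of the number of children. Suppose first that the ancestor has one child with probability $p>0$ and none otherwise, and that all later individuals have exactly one child. Then $\mathcal R=1/p-1$, and the lower bound is an equality.

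Suppose next that individuals in the first $n$ generations have $0$ or $2$ children with equal probability, and that later individuals have exactly one. A perpetual control must have $Q_k=2$ and $\chi_k=1$ for $k<n$. The conditional mean of $Q_k\pi_k$ is then at least $1$, with equality for the uniform choice of child. So $\mathcal R=n$. By Kolmogorov's estimate for critical Galton--Watson processes \cite[Section I.9]{AN}, the survival probability is asymptotic to $2/n$.
\end{proof}

\section{An application to branching in a varying environment}\label{se:bpve}

Suppose that the individuals of generation $k$ reproduce independently, with the law of a finite random variable $N_k$ such that $\PP(N_k\ge1)>0$. We make no other assumption on these laws.

\begin{corollary}\label{co:bpve}
The process survives with positive probability if and only if there are numbers $\beta_k\in[0,\infty)$ such that the random variables $\xi_k=N_k/(\beta_k+N_k)$ satisfy
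\begin{equation}\label{eq:series}
\sum_{k\ge0}\frac{\mathrm{Var}(\xi_k)}{(\EE\xi_k)^2}\prod_{l<k}\frac{\EE[\xi_l^2/N_l]}{(\EE\xi_l)^2}<\infty ,
\end{equation}
with the convention $0/0=0$.
\end{corollary}

\begin{proof}
Take the generation as the type. The control with $q_k=\xi_k/\EE\xi_k$ and a uniform choice of child is perpetual. Its steps are independent, so its energy is the series \eqref{eq:series}. Sufficiency therefore follows from Theorem \ref{th:survival}.

Conversely, if survival has positive probability, then $\kappa(0)>0$ by Lemma \ref{le:exp}. Hence $\kappa(k)>0$ for all $k$, by \eqref{eq:kappa}. The control of Lemma \ref{le:flow} has finite energy, and it is of the above form with $\beta_k=1/\kappa(k+1)$.
\end{proof}

\begin{remark}
Replacing $\xi_k$ by $N_k$ turns \eqref{eq:series} into the classical condition
$$
\sum_{k\ge0}\frac{\mathrm{Var}(N_k)}{(\EE N_k)^2\prod_{l<k}\EE N_l}<\infty .
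$$
Lyons \cite{L} proved that this is equivalent to survival for uniformly bounded offspring numbers. Kersting \cite[Theorem 1]{Ke} extended the equivalence to laws of finite mean for which
$$
\EE[N_k^2;N_k\ge2]\le A\,\EE[N_k;N_k\ge2]\,\EE[N_k|N_k\ge1]
$$
with a constant $A$ independent of $k$. Corollary \ref{co:bpve} shows that a soft truncation of the offspring numbers makes the series test exact for all laws, including those of infinite mean. It is less explicit than the classical test, since the truncation levels $\beta_k$ have to be chosen.
\end{remark}

\end{document}
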